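\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\parskip=\medskipamount
\numberwithin{equation}{section}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\Hess}{\operatorname{Hess}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\Large\bf Confinement and the Derivative Expansion\\[2mm] at Fixed 't Hooft Coupling}

\vskip .4in
{\bf Abstract}
\end{center}

Lattice $SU(N)$ gauge theory at strong coupling is shown to have a linearly rising potential, a mass gap and a convergent derivative expansion, with explicit bounds that do not depend on $N$. In four dimensions and for large $N$, the proof reaches inverse 't Hooft coupling $\beta=0.155$ for the area law and $\beta=1/12$ for the gap. The previous limits were $1/24$ and $1/48$. Smaller gains hold for every $N\ge3$.

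\newpage

\section{Introduction}

This paper establishes a confining potential for pure gauge theory, a lower bound on the glueball masses, and the convergence of the derivative expansion of the glueball correlators. A derivative expansion and a confining potential were put forward in \cite{Chalmers} by a formal continuum argument, in which the sum over loops is estimated roughly and their interactions are dropped. Here the theory is put on a lattice and no approximation is made. The price is a restriction on the coupling, but the restriction and the resulting bounds are uniform in the number of colors.

The composite operators are the normalized traces
\begin{equation}
\cO_\ell(x)=\tr\prod_{e\in\ell+x}U_e\ ,\qquad \tr=\frac1N\Tr\ ,
\end{equation}
along translates of a closed lattice path $\ell$. The expectation for an $R\times T$ rectangle is written $W(R,T)$. The action is Wilson's \cite{Wilson},
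\begin{equation}
S=N\beta\sum_p\re\Tr U_p\ ,\qquad\beta>0\ ,
\end{equation}
and the weight is $e^S$ times Haar measure. The lattice is periodic, of even side $L\ge4$, in $d\ge3$ dimensions. Infinite volume means any weak limit as $L\to\infty$.

Two methods have given rigorous results. The conventional one is a series expansion. At finite $N$ it works in windows of $\beta$ that shrink as $N$ grows \cite{OS,CNS1}. At $N=\infty$ it gives area bounds for sufficiently small $\beta$ \cite{Chatterjee}, also with the heat-kernel action \cite{Lemoine}. The more recent method uses the curvature of the group. With it Shen, Zhu and Zhu \cite{SZZ} proved a mass gap for $SU(N)$ when $\beta<1/(16(d-1))$, and Nissim \cite{Nissim} treated $U(N)$ in a smaller window. Cao, Nissim and Sheffield \cite{CNS2} proved the area law for $\beta<1/(8(d-1))$, using the slab decomposition of Durhuus and Fr\"ohlich \cite{DF}. These are the largest windows valid for all $SU(N)$ that we know of, and the decay rates obtained in them depend on $N$. We enlarge both windows and remove this dependence.

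Two special cases have been treated separately. An area law for $SU(2)$ in a window of order $1/d$ is in \cite{DF}, and one for $U(N)$ in $d=3$ at all couplings is in \cite{Tomar}. We claim no larger window for the area law in those two cases.

To state the results, set $z=2(d-1)$ and $t=z\beta$, and assume $t<1$ throughout. Let $\kappa$ be the unique root in $(0,1)$ of
\begin{equation}\label{kappa}
2\kappa-\kappa^2=\frac{t^2}z+\frac{t^2}2\Big(1-\frac1z\Big)(\kappa+\kappa^2)\ ,
\end{equation}
and define
\begin{align}
\alpha_1&=\frac12-t-\frac43t^2-\frac{16t^2}{9z}\ ,&
\alpha_2&=\frac23-\frac38t^2-\frac{t^2}{4z}-\frac{28}9\kappa\ ,\\
\mu_1&=\frac12-\frac{16}3t^2-\frac{256t^2}{27z}\ ,&
\mu_2&=1-3t^2-\frac{3t^2}z-4\kappa\ .
\end{align}
The following statements hold in infinite volume.

\noindent{\bf (A) Confinement.} {\it Let the group be $SU(N)$ or $U(N)$. Suppose that $0<\delta\le\alpha_1$ and $N\ge2$, or that $0<\delta<\alpha_2$ and $N\ge N_0(d,\beta,\delta)$. Then for all $R,T\ge1$,}
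\begin{equation}\label{area}
|W(R,T)|\le e^{-\sigma RT}\ ,\qquad\cosh\sigma=1+\frac\delta{2\beta}\ .
\end{equation}

\noindent{\bf (B) Masses.} {\it Let the group be $SU(N)$. Suppose that $0<\delta\le\mu_1$ and $N\ge2$, or that $0<\delta<\mu_2$ and $N\ge N_0(d,\beta,\delta)$. Define $m>0$ by $\cosh m=1+\delta/(3t)$. Let $f,g$ be smooth local functions whose links have midpoints at sup-distance at least $r$. Then for $0\le m'<m$,}
\begin{equation}\label{gap}
|\la fg\ra-\la f\ra\la g\ra|\le
\frac{e^{-m'r}\,\|\nabla f\|\,\|\nabla g\|}{N\,[\delta-3t(\cosh m'-1)]}\ .
\end{equation}

\noindent{\bf (C) Derivative expansion.} {\it Under the hypotheses of (B), the connected amplitude
\begin{equation}\label{amp}
\sum_{x_2,\dots,x_n}e^{i\sum_j{\bf k}_j\cdot x_j}
\la\cO_{\ell_1}(0)\cO_{\ell_2}(x_2)\cdots\cO_{\ell_n}(x_n)\ra_{\rm conn}
\end{equation}
is an absolutely convergent power series in the momenta for $\sum_j|{\bf k}_j|_1<m/(n-1)$. On compact subsets of this domain it is $O(N^{-2})$.}

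Here $\|\cdot\|$ is the $L^2$ norm, and gradients refer to the Hilbert--Schmidt metric. The resulting upper limits on $\beta$ are as follows.
\begin{center}
\begin{tabular}{llccc}
&&previous&all $N$&large $N$\\ \hline
$d=4$&area law&$1/24\approx0.042$&$0.054$&$0.155$\\
$d=4$&mass gap&$1/48\approx0.021$&$0.044$&$1/12$\\
$d=3$&area law&$1/16\approx0.063$&$0.079$&$0.21$\\
$d=3$&mass gap&$1/32\approx0.031$&$0.063$&$0.12$
\end{tabular}
\end{center}
To check the last column, note that (\ref{kappa}) gives $\kappa<0.098$, $0.03$, $0.115$ and $0.033$ respectively, and that $\kappa$ increases with $t$. As $t\to1$ it tends to $2/(3z-1)$. Hence for $d\ge6$ and large $N$, (A) covers all $\beta<1/(2(d-1))$.

We now set up the formalism. Two models with variables $U_e\in SU(N)$ are treated together. One is the gauge theory. The other is the {\it slab} of \cite{DF}, with variables on the sites of $(\mathbb Z/L\mathbb Z)^{d-1}$ and action
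\begin{equation}\label{slab}
S=N\beta\sum_{\la ey\ra}\re\Tr(U_eA_{ey}U_y^{-1}B_{ey})\ ,
\end{equation}
where $A,B\in U(N)$ are arbitrary and fixed. We also call its terms plaquettes. In both models a variable lies in $z$ plaquettes and occurs once in each, and two variables share at most one plaquette. Moreover, the variables opposite to $e$ in two different plaquettes share no plaquette.

Write $|X|^2=\Tr X^\dagger X$, and $X=\re X+i\im X$ with Hermitian parts. Each plaquette term containing $e$ can be written $N\beta\re\Tr V_{e,p}$, where $V_{e,p}$ is $U_e$ times a unitary matrix independent of $U_e$. Put
\begin{equation}
\begin{gathered}
\Omega_e=\beta\sum_{p\ni e}V_{e,p}\ ,\qquad C_e=\re\Omega_e\ ,\qquad K_e=\im\Omega_e-\tau_e\ ,\\
\tau_e=\tr\im\Omega_e\ ,\qquad\gamma_e=\tr C_e\ ,\qquad k_e=\tr K_e^2\ .
\end{gathered}
\end{equation}
The operator norm of $\Omega_e$ is at most $t$, and $K_e$ is traceless.

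Let $T_a$ be an orthonormal basis of traceless Hermitian matrices. Repeated color indices are summed, using
\begin{equation}\label{fierz}
\begin{gathered}
T_aXT_a=\Tr X-X/N\ ,\qquad T_aT_a=\nu:=N-1/N\ ,\\
\tfrac12\Tr\big(\{T_a,X\}\{T_a,Y\}\big)=(N-2/N)\Tr XY+\Tr X\Tr Y\ .
\end{gathered}
\end{equation}
Adding $1/\sqrt N$ to the basis turns the first formula into $T_aXT_a=\Tr X$. It follows that
\begin{equation}\label{tensor}
\sum_{a,b}|\Tr T_aXT_bY|^2\le|X|^2|Y|^2\ .
\end{equation}

Let $D_{e,a}$ be the derivative along $U_e\to e^{isT_a}U_e$, and $\nabla_ef=T_aD_{e,a}f$. Then $\nabla_eS=-NK_e$. A vector field $\omega$ is a family of traceless Hermitian matrix functions $\omega_e$. For $y\ne e$ its Levi-Civita derivative $\nabla_y\omega_e$ has components $D_{y,a}\omega_e$. For $y=e$, dropping the label $e$, the components are $\nabla_a\omega$, where
\begin{equation}
\nabla_aM=D_aM-\tfrac i2[T_a,M]\ .
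\end{equation}
This operation obeys the Leibniz rule on matrix products. If $\Theta=U_eX$ with $X$ independent of $U_e$, then
\begin{equation}\label{rules}
\nabla_a\Theta=\tfrac i2\{T_a,\Theta\}\ ,\qquad
\nabla_aK=\tfrac12\{T_a,C\}-\tr T_aC\ .
\end{equation}
Integration by parts in $U_e$ gives, for any smooth matrix function $M$,
\begin{equation}\label{ibp}
\la\Tr T_a\nabla_aM\ra=N\la\Tr KM\ra\ .
\end{equation}

The last ingredient is a recursion that bounds $k_e$ and $\gamma_e$ at large $N$. It combines loop equations \cite{MM} with positivity, as the lattice bootstrap does \cite{boot}, but it must hold in the presence of an arbitrary weight $|\omega_e|^2$. Errors are measured by
\begin{equation}
\cR_e=\|\omega_e\|^2+\frac1N\sum_y\|\nabla_y\omega_e\|^2\ .
\end{equation}
Constants $c,c_\epsilon$ never depend on $N$, $L$, $A$, $B$, $\omega$ or the position in the lattice. We claim that for every $\epsilon>0$ and every smooth $\omega$,
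\begin{equation}\label{scalars}
N\la k_e|\omega_e|^2\ra\ ,\quad N\la\gamma_e|\omega_e|^2\ra\ \le\ N(\kappa+\epsilon)\|\omega_e\|^2+c_\epsilon\cR_e\ .
\end{equation}

Call a function $\Phi$ {\it negligible} if $N\la|\Phi||\omega_e|^2\ra\le\epsilon N\|\omega_e\|^2+c_\epsilon\cR_e$ for all $\epsilon$, $e$ and $\omega$. Functions that are $O(1/N)$ are negligible. The class is closed under sums and bounded multiples. It is also closed under $\Phi\to|\Phi|^{1/2}$, because $\sqrt x\le\epsilon+x/(4\epsilon)$. We write $\doteq$ and $\preceq$ for equality and inequality up to a negligible function.

Let $M$ be a fixed polynomial in the unitary matrices and in normalized traces of their products. At any variable $y$, the defect $\Phi=N^{-2}\Tr T_a\nabla_aM-\tr K_yM$ is negligible. Indeed $\Phi$ is a polynomial in normalized traces, so $|\Phi|\le c$ and $|\nabla_y\Phi|\le cN^{-1/2}$, while $|M|\le cN^{1/2}$. Applying (\ref{ibp}) to $M\bar\Phi|\omega_e|^2$ gives
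\begin{equation}
\la|\Phi|^2|\omega_e|^2\ra\le cN^{-2}\|\omega_e\|^2+cN^{-3/2}\|\omega_e\|\|\nabla_y\omega_e\|\le c'\,\cR_e/N\ .
\end{equation}

Take $M=\Theta$, $\{K,\Theta\}$ and $K^3$ in turn. With $G=C+\gamma-2K^2$, equations (\ref{fierz}) and (\ref{rules}) yield
\begin{equation}\label{loop}
\tr\Theta\doteq-i\tr K\Theta\ ,\qquad\tr\Theta\doteq\tr G\Theta\ ,\qquad\tr K^4\doteq\tr CK^2+\gamma k\ ,
\end{equation}
where the first relation was used to simplify the second. For $\Theta=\Omega$ the real parts of the first two are $\gamma\doteq k$ and $\gamma\doteq\tr C^2+\gamma^2-2\tr CK^2$. Together with the third they give
\begin{equation}
2\tr K^4\doteq\tr C^2+3k^2-k\ ,\qquad\tr G^2\doteq\tr C^2+3k^2\ .
\end{equation}
Set $\rho=\tr\Omega\Omega^\dagger$ and $Q=\frac12(G-iK)$. Since $\tr K^4\ge k^2$ and $\rho\ge\tr C^2+k$, we obtain
\begin{equation}\label{three}
2k-k^2\preceq\rho\ ,\qquad\tr\Theta\doteq\tr Q\Theta\ ,\qquad\tr QQ^\dagger\preceq\tfrac14(\rho+3k^2)\ .
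\end{equation}

Suppose that $\rho\preceq2\kappa_n-\kappa_n^2$ at every variable, with $\kappa_n\in[0,1]$. This is true for $\kappa_0=1$. Since $k\le t^2<1$, (\ref{three}) gives $k\preceq\kappa_n$ and $\tr QQ^\dagger\preceq\frac12(\kappa_n+\kappa_n^2)$. Now
\begin{equation}
\rho_e=z\beta^2+\beta^2\sum_{p\ne p'}\tr V_{e,p}V_{e,p'}^\dagger\ .
\end{equation}
Each trace contains the variables $y,y'$ opposite to $e$ exactly once. By (\ref{three}) or its conjugate we may replace $U_y$ by $Q_yU_y$. Since $Q_y$ does not involve $U_{y'}$, we may then replace $U_{y'}$ by $Q_{y'}U_{y'}$. The Cauchy--Schwarz inequality gives
\begin{equation}
\rho_e\preceq\frac{t^2}z+\frac{t^2}2\Big(1-\frac1z\Big)(\kappa_n+\kappa_n^2)=:2\kappa_{n+1}-\kappa_{n+1}^2\ .
\end{equation}
The map $\kappa_n\to\kappa_{n+1}$ is increasing and $\kappa_1<1$, so $\kappa_n$ decreases to $\kappa$. Stopping after finitely many steps proves (\ref{scalars}).

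\section{Non-perturbative bounds}

The previous section dealt with traces near a single variable. We now control the correlations at all distances, and from them the Wilson loops.

Let $\mathcal L=\Delta+\nabla S\cdot\nabla=\sum_e\mathcal L_e$. The Ricci curvature of $SU(N)$ is $N/2$. Bochner's formula states that $-\la\xi\cdot\nabla\mathcal Lu\ra=\cE(\xi,\nabla u)$ for all smooth $\xi$ and $u$, where $\cE$ is the symmetric bilinear form with
\begin{equation}\label{form}
\cE(\omega)=\sum_{y,e}\|\nabla_y\omega_e\|^2+\frac N2\|\omega\|^2-\la\Hess S(\omega,\omega)\ra\ .
\end{equation}
The Hessian is
\begin{equation}
\Hess S(\omega,\omega)=N\beta\sum_p\sum_{e,e'\in p}\phi^p_{ee'}\ ,\qquad
\phi^p_{ee'}=\phi^p_{e'e}=\pm\re\Tr\omega_eP\omega_{e'}P'\ .
\end{equation}
The unitary words $P,P'$ together contain each variable of $p$ once. Hence $|\phi^p_{ee'}|\le|\omega_e||\omega_{e'}|$ and $|\Hess S(\omega,\omega)|\le4Nt|\omega|^2$. For fixed $e$ the terms with $e'=e$ add up to $-N\Tr C_e\omega_e^2$.

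The main estimate is
\begin{equation}\label{main}
\cE(\omega)\ge N\delta\|\omega\|^2\qquad\text{whenever }\omega_e=w_e\nabla_eu\ ,
\end{equation}
with $u$ real and smooth and the $w_e$ positive constants. We prove it for the slab under the hypotheses of (A), and for the gauge theory under those of (B). The curvature criterion of \cite{SZZ,CNS2} discards the first sum in (\ref{form}). The larger windows come from keeping it. The general idea of trading that sum against the Hessian is familiar from intertwining methods \cite{ABJ}.

{\it Derivatives in a neighboring variable.} Let $y\in p$ differ from $e$ and $e'$. Then $\phi^p_{ee'}=\re\Tr U_yX$, where $X$ is a product of $\omega_e$, $\omega_{e'}$ and unitary matrices independent of $U_y$. Integrate by parts in $U_y$ with the vector field $\zeta\Tr(iT_aU_yX)$, where $\zeta=(\nu-iN\tau_y)^{-1}$. Since $D_{y,a}\tau_y=\tr T_aC_y$,
\begin{equation}
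\begin{split}
\la\Tr U_yX\ra=\big\la&\zeta\Tr(iT_aU_yD_{y,a}X)-iN\zeta\Tr(\im\Omega_y\,U_yX)\\
&-\zeta^2\Tr((C_y-\gamma_y)U_yX)\big\ra\ .
\end{split}
\end{equation}
We have $|\zeta|\le1/\nu$. Both $C_y-\gamma_y$ and $K_y$ have operator norm at most $2t(1-1/N)$. Bounding the first term by (\ref{tensor}) gives
\begin{equation}\label{third}
N|\la\phi^p_{ee'}\ra|\le r_N\Big[Nt\|\omega_e\|\|\omega_{e'}\|+\sqrt N\big(\|\nabla_y\omega_e\|\|\omega_{e'}\|+\|\nabla_y\omega_{e'}\|\|\omega_e\|\big)\Big]\ ,
\end{equation}
with $r_N=N/\nu+2(1-1/N)/\nu^2$. This is at most $21/16$ for $N\ge3$ and tends to $1$. For $N=2$ take instead $\zeta=1/\nu$. The last term is then absent and $K_y$ replaces $\im\Omega_y$, so (\ref{third}) holds with $r_2=4/3$. Thus $r_N\le4/3$ always.

In the slab, apply (\ref{third}) to the terms $e=e'$ and complete the square against $\|\nabla_y\omega_e\|^2$. The total loss is $N(r_Nt^2+r_N^2t^2/z)\|\omega\|^2$. The terms $e\ne e'$ cost at most $Nt\|\omega\|^2$. This proves (\ref{main}) for $\delta\le\alpha_1$.

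In the gauge theory, average (\ref{third}) over the choices of $y$, three when $e=e'$ and two otherwise. The terms without derivatives add up to at most $4r_NNt^2\|\omega\|^2$. The coefficient of $\|\nabla_y\omega_e\|$ is $2r_N\beta\sqrt N\,n_{ye}$, with
\begin{equation}
n_{ye}=\frac13\|\omega_e\|+\frac12\sum_{e'\in p\setminus\{y,e\}}\|\omega_{e'}\|\ .
\end{equation}
Completing the square costs $r_N^2\beta^2Nn_{ye}^2$. By Cauchy--Schwarz, the twelve ordered pairs in $p$ give $\sum n_{ye}^2\le\frac{16}3\sum_{e\in p}\|\omega_e\|^2$. This proves (\ref{main}) for $\delta\le\mu_1$. If only the terms $e\ne e'$ are treated, the numbers $4$ and $\frac{16}3$ both become $3$, and
\begin{equation}\label{offgauge}
\sum_{y\ne e}\|\nabla_y\omega_e\|^2-N\beta\sum_p\sum_{e\ne e'}\la\phi^p_{ee'}\ra\ge-3Nt^2\Big(r_N+\frac{r_N^2}z\Big)\|\omega\|^2\ .
\end{equation}

{\it Derivatives in the same variable.} Fix $e$ and drop the label. Since $\omega=w_e\nabla_eu$, the tensor $H_{ab}=\Tr T_b\nabla_a\omega$ is symmetric. The diagonal part of (\ref{form}) at $e$ is
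\begin{equation}
\cE_e=\big\la|H|^2+\tfrac N2|\omega|^2+N\Tr C\omega^2\big\ra=\|w_e\mathcal L_eu\|^2\ ,
\end{equation}
where the second equality is Bochner's formula in one variable. Define
\begin{equation}
\begin{gathered}
\cA=H_{ab}T_aT_b\ ,\qquad\cG=\tfrac2N\cA-\{K,\omega\}\ ,\\
h_1=\Tr\cA\{K,\omega\}\ ,\qquad h_2=H_{ab}\Tr T_aKT_b\omega\ ,\\
q_1=\Tr K^2\omega^2\ ,\qquad q_2=\Tr K\omega K\omega\ ,\qquad s=(\Tr K\omega)^2\ .
\end{gathered}
\end{equation}
We write $\approx$ and $\gtrsim$ for relations between expectations that hold up to $c\cR_e$. We shall show that for $0\le\lambda\le1$,
\begin{equation}\label{local}
\cE_e\ge N\Big[1-\frac\lambda2-(4-3\lambda+\lambda^2)(\kappa+\epsilon)\Big]\|\omega_e\|^2+\frac{\lambda N}2\|\cG_e\|^2-c_\epsilon\cR_e\ .
\end{equation}
At $\lambda=0$ and $\beta\to0$ this doubles the Ricci bound $N/2$. It is then sharp at large $N$, because the lowest nonzero eigenvalue of the Laplacian on $SU(N)$ is $\nu$.

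Three identities are needed. Inserting $M=\omega K\omega$ and $M=\{K,\omega^2\}$ in (\ref{ibp}), and using (\ref{fierz}) and (\ref{rules}), gives the first two:
\begin{equation}\label{first}
h_1\approx Nq_2\ ,\qquad h_1+2h_2\approx2Nq_1-N\Tr C\omega^2-N\gamma|\omega|^2\ .
\end{equation}

The third is a weighted form of Matsushima's formula \cite{Mats}. The curvature tensor $R_{aa'bb'}=-\frac14\Tr[T_a,T_{a'}][T_b,T_{b'}]$ is parallel, and $R_{aa'bb'}R_{aa'cb'}=\frac14N^2\delta_{bc}$. Integrate $R_{aa'bb'}\nabla_a\omega_b\nabla_{a'}\omega_{b'}$ by parts. Only the commutator of the second derivatives survives, so
\begin{equation}\label{mats}
\la R_{aa'bb'}H_{ab}H_{a'b'}\ra=\frac{N^2}8\|\omega\|^2+N\la R_{aa'bb'}K_a\omega_bH_{a'b'}\ra\ .
\end{equation}
On expanding the commutators, the last contraction equals $\frac14(h_1-2h_2)$. The one on the left equals $\frac12|\cA|^2-\frac12H_{ab}H_{a'b'}\Tr T_aT_{a'}T_bT_{b'}$. The quartic trace pairs the entries of $H_{ab}T_a\otimes T_b$ with a permutation of themselves, so its contraction is at most $|H|^2$ in modulus. Hence
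\begin{equation}\label{second}
\tfrac2N|\cA|^2\approx\tfrac N2|\omega|^2+h_1-2h_2\ .
\end{equation}

Next we bound $|H|^2$ pointwise. For Hermitian $X,Y$ let $Z^{X,Y}_{ab}=\re\Tr T_aXT_bY$. In the basis enlarged by $1/\sqrt N$, which can only increase norms,
\begin{equation}
Z^{X,Y}\cdot Z^{X',Y'}=\tfrac12\big(\Tr XX'\,\Tr YY'+\Tr XY'\,\Tr YX'\big)\ .
\end{equation}
Take $Z=Z^{1,M}+\theta Z^{K,\omega}$, with $M=\frac2N\cA-N^{-2}\Tr\cA$ and $\theta=2-\lambda$. The two terms are orthogonal because $K$ and $\omega$ are traceless. The inequality $|H|^2\ge2H\cdot Z-|Z|^2$ becomes
\begin{equation}\label{bessel}
|H|^2\ge\frac2N|\cA|^2-\frac{(\Tr\cA)^2}{N^2}+2\theta h_2-\frac{\theta^2}2\big(Nk|\omega|^2+s\big)\ .
\end{equation}
Here $\Tr\cA=w_e\mathcal L_eu+N\Tr K\omega$, so
\begin{equation}
\frac{(\Tr\cA)^2}{N^2}\le\Big(1+\frac1N\Big)s+\frac{N+1}{N^2}(w_e\mathcal L_eu)^2\approx s\ .
\end{equation}
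The last step uses $s\le Nk|\omega|^2$ and $\cE_e\le\|H\|^2+\frac32N\|\omega\|^2$.

For a fraction $1-\lambda$ of the first term in (\ref{bessel}) use (\ref{second}). For the rest use the exact relation $\frac2N|\cA|^2=\frac N2|\cG|^2+2h_1-N(q_1+q_2)$. The terms linear in $H$ then add up to $\lambda h_1+(h_1+2h_2)$, and (\ref{first}) eliminates them. The $q_2$ terms cancel, leaving
\begin{equation}
\begin{split}
|H|^2+N\Tr C\omega^2\gtrsim{}&(1-\lambda)\frac N2|\omega|^2+\frac{\lambda N}2|\cG|^2-N\Big(\gamma+\frac{\theta^2}2k\Big)|\omega|^2\\
&+\theta Nq_1-\Big(1+\frac{\theta^2}2\Big)s\ .
\end{split}
\end{equation}
Since $s\le Nq_1$ and $s\le Nk|\omega|^2$, the second line is at least $-(1-\theta+\theta^2/2)Nk|\omega|^2$. The only losses left involve the traces $\gamma$ and $k$, with total coefficient $2-\theta+\theta^2=4-3\lambda+\lambda^2$. Now (\ref{scalars}) gives (\ref{local}).

{\it The main estimate at large $N$.} By (\ref{form}), $\sum_e\cR_e\le5\|\omega\|^2+\cE(\omega)/N$. For the gauge theory, add (\ref{offgauge}) to the sum of (\ref{local}) at $\lambda=0$. The result is
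\begin{equation}\label{absorb}
(1+c_\epsilon/N)\,\cE(\omega)\ge N\big(\mu_2-4\epsilon-o(1)\big)\|\omega\|^2\qquad(N\to\infty)\ .
\end{equation}
This proves (\ref{main}) for $\delta<\mu_2$ and large $N$.

In the slab there is no third variable in a plaquette, and we use $\cG$ instead. The off-diagonal part of $-\Hess S$ is $N\sum_e\Tr\omega_e\im\Xi_e$, where
\begin{equation}
\Xi_e=\sum_{y\sim e}\omega_{y,a}D_{y,a}\Omega_e=\beta\sum_{y\sim e}U_eP_y\omega_yP_y'\ .
\end{equation}
The matrices $P_y,P_y'$ are unitary and independent of $U_e$. Therefore $\sum_e|\Xi_e|^2\le t^2|\omega|^2$. Apply (\ref{ibp}) at $e$ to $M=\{\re\Xi_e,\omega_e\}$. By (\ref{rules}), $\nabla_a\re\Xi_e$ is $-\frac12\{T_a,\im\Xi_e\}$ plus terms with $D_{e,a}\omega_y$, and (\ref{tensor}) bounds the latter. This gives
\begin{equation}
\begin{gathered}
(N-2/N)\la\Tr\omega_e\im\Xi_e\ra=N\la\Tr\cG_e\re\Xi_e\ra+E_e\ ,\\
|E_e|\le2\beta\sqrt N\,\|\omega_e\|\sum_{y\sim e}\|\nabla_e\omega_y\|\ .
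\end{gathered}
\end{equation}
Use this identity for half of the off-diagonal term. Since $|\Xi|^2=|\re\Xi|^2+|\im\Xi|^2$,
\begin{equation}
\begin{gathered}
\frac N2\Tr(\omega_e\im\Xi_e+\cG_e\re\Xi_e)\ge-\frac{\lambda N}2\big(|\omega_e|^2+|\cG_e|^2\big)-\frac N{8\lambda}|\Xi_e|^2\ ,\\
\frac12|E_e|\le\sum_{y\sim e}\|\nabla_e\omega_y\|^2+\frac{Nt^2}{4z}\|\omega_e\|^2\ .
\end{gathered}
\end{equation}
The $\cG$ terms cancel against (\ref{local}), and the derivative terms against (\ref{form}). We obtain (\ref{absorb}) with $\mu_2$ replaced by
\begin{equation}
1-\lambda-\frac{t^2}{8\lambda}-\frac{t^2}{4z}-(4-3\lambda+\lambda^2)\kappa\ .
\end{equation}
At $\lambda=1/3$ this is $\alpha_2$. The proof of (\ref{main}) is complete.

{\it Masses.} We use the covariance formula of Helffer and Sj\"ostrand \cite{HS} with exponential weights \cite{CT}. Solve $-\mathcal Lu=f-\la f\ra$, so that $\la fg\ra-\la f\ra\la g\ra=\la\nabla u\cdot\nabla g\ra$. Let $l_e$ vanish on the support of $f$, be at least $r$ on that of $g$, and vary by at most one within a plaquette. Suppose each $e$ shares a plaquette with at most $J$ variables having a different value of $l$.

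Put $w_e=e^{m'l_e}$ and $\omega_e=w_e\nabla_eu$. For real $f$, Bochner's formula with $\xi_e=w_e\omega_e$ gives
\begin{equation}
\la\omega\cdot\nabla f\ra=\cE(\omega)-N\beta\sum_p\sum_{e\ne e'}\big[\cosh m'(l_e-l_{e'})-1\big]\la\phi^p_{ee'}\ra\ge N\eta\|\omega\|^2\ ,
\end{equation}
where $\eta=\delta-J\beta(\cosh m'-1)$. If $\eta>0$, then $\|\omega\|\le\|\nabla f\|/(N\eta)$. This extends to complex $f$ through the real and imaginary parts. Thus
\begin{equation}\label{cov}
|\la fg\ra-\la f\ra\la g\ra|\le\frac{e^{-m'r}}{N\eta}\|\nabla f\|\,\|\nabla g\|\ .
\end{equation}
In the gauge theory let $l_e$ be the sup-distance to the support of $f$, and take $J=3z$. The bound is uniform in $L$, and (B) follows.

{\it The derivative expansion.} In (\ref{amp}) let $D=\max_j|x_j|_\infty$. Along some axis the $n$ points split into two groups separated by at least $D/(n-1)$. The connected function is a polynomial in moments of modulus at most one. It vanishes if every moment is replaced by the product of its two group moments. Each such replacement changes a moment by one covariance. Since $|\nabla\cO_\ell|\le|\ell|/\sqrt N$, (\ref{gap}) bounds the connected function by $cN^{-2}e^{-m'D/(n-1)}$, with $c$ now depending on the loops, $\delta$ and $m'$. The Taylor series of the phase factor is dominated by $\exp(D\sum_j|{\bf k}_j|_1)$. Taking $m'$ close to $m$ proves (C).

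{\it The confining potential.} Following \cite{DF}, condition on all spatial links. For $U(N)$, write each time link as a uniform phase times an $SU(N)$ matrix and condition on the phases too, as in \cite{CNS2}. The time links then form independent slabs (\ref{slab}). Each slab is invariant under multiplying all its variables by $e^{2\pi i/N}$, so $\la U_e\ra=0$.

Let the time-like sides of the rectangle lie over the sites $e$ and $y$, a distance $R<L/2$ apart along the first axis, and let $T<L$. The $j$th slab defines a linear map on matrices,
\begin{equation}
\cT_j(M)=\la U_yMU_e^{-1}\ra_j\ .
\end{equation}
Up to a phase, the conditional expectation of the loop is $\tr\big(P\,\cT_1\circ\cdots\circ\cT_T(P')\big)$, where the unitary matrices $P,P'$ are the two spatial sides. Its modulus is at most the product of the operator norms of the $\cT_j$ on Hilbert--Schmidt space.

Apply (\ref{cov}) in the slab, with $l$ the distance from $e$ along the first axis. Then $J=2$, and $\eta>0$ for $m'<\sigma$. The gradient of $\Tr X^\dagger U$ has norm at most $|X|$. Hence the $N^2\times N^2$ matrix of covariances between the entries of $U_y$ and of $\bar U_e$ has operator norm at most $e^{-m'R}/(N\eta)$. Its Hilbert--Schmidt norm is at most $N$ times larger. The matrix of $\cT_j$ has the same entries in a different order, so its norm is at most $e^{-m'R}/\eta$. All factors of $N$ have cancelled, and
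\begin{equation}\label{pre}
|W(R,T)|\le\eta^{-T}e^{-m'RT}\ .
\end{equation}

The perimeter factor is removed by reflection positivity, as in \cite{Seiler}. Place one time-like side, with holonomy $P$, in the hyperplane $x_1=0$. Condition on the links in the hyperplanes $x_1=0$ and $x_1=L/2$. The two halves of the lattice are then independent mirror images. If $\Sigma$ is the conditional mean of the holonomy along the other three sides, then
\begin{equation}
|W(R,T)|^2=|\la\tr\Sigma P^{-1}\ra|^2\le\la\tr\Sigma\Sigma^\dagger\ra=W(2R,T)\ .
\end{equation}
This inequality and (\ref{pre}) pass to infinite volume. Doubling $n$ times gives $|W(R,T)|\le\eta^{-T/2^n}e^{-m'RT}$. Letting $n\to\infty$ and then $m'\to\sigma$ proves (A). In particular the static potential obeys
\begin{equation}
V(R)=-\limsup_{T\to\infty}\frac1T\ln|W(R,T)|\ \ge\ \sigma R
\end{equation}
at every separation.

\section{Discussion}

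A linear potential, a mass gap and a convergent derivative expansion have been derived at fixed 't Hooft coupling. The bounds on the string tension, the masses and the radius of convergence do not depend on $N$, so they persist in any planar limit. At small $\beta$, (\ref{area}) gives $\sigma=\ln(1/\beta)+O(1)$, which matches the leading term of the strong coupling series. In four dimensions and at large $N$, the windows for the area law and the gap are $3.7$ and $4$ times those of \cite{CNS2} and \cite{SZZ}.

The continuum statements of \cite{Chalmers} are not established here, and dynamical quarks are not included. We have not computed $N_0$ or shown that the infinite volume state is unique in the new windows. Arguments for confinement beyond strong coupling have been proposed \cite{claims}, but the recent literature treats that problem as open for $SU(N)$ \cite{open}, and the present method does not reach it.

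\begin{thebibliography}{99}

\bibitem{Chalmers} G. Chalmers, {\it Gauge theories in the derivative expansion}, hep-th/0209086.

\bibitem{Wilson} K. G. Wilson, Phys. Rev. D {\bf 10} (1974) 2445.

\bibitem{OS} K. Osterwalder and E. Seiler, Ann. Phys. {\bf 110} (1978) 440.

\bibitem{CNS1} S. Cao, R. Nissim and S. Sheffield, {\it Expanded regimes of area law for lattice Yang--Mills theories}, arXiv:2505.16585.

\bibitem{Chatterjee} S. Chatterjee, Commun. Math. Phys. {\bf 366} (2019) 203; J. Jafarov, arXiv:1610.03821.

\bibitem{Lemoine} T. Lemoine, {\it The heat-kernel master field on $\mathbb Z^d$ at strong coupling}, arXiv:2606.28945.

\bibitem{SZZ} H. Shen, R. Zhu and X. Zhu, Commun. Math. Phys. {\bf 400} (2023) 805.

\bibitem{Nissim} R. Nissim, {\it $U(N)$ lattice Yang--Mills in the 't Hooft regime}, arXiv:2510.22788.

\bibitem{CNS2} S. Cao, R. Nissim and S. Sheffield, {\it Dynamical approach to area law for lattice Yang--Mills}, arXiv:2509.04688.

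\bibitem{DF} B. Durhuus and J. Fr\"ohlich, Commun. Math. Phys. {\bf 75} (1980) 103.

\bibitem{Tomar} T. S. Tomar, {\it Area law for three-dimensional $U(1)$ lattice gauge theory with the Wilson action at every coupling}, arXiv:2611.38488.

\bibitem{MM} Yu. M. Makeenko and A. A. Migdal, Phys. Lett. B {\bf 88} (1979) 135.

\bibitem{boot} P. D. Anderson and M. Kruczenski, Nucl. Phys. B {\bf 921} (2017) 702; V. Kazakov and Z. Zheng, Phys. Rev. D {\bf 107} (2023) L051501.

\bibitem{ABJ} M. Arnaudon, M. Bonnefont and A. Joulin, Rev. Mat. Iberoam. {\bf 34} (2018) 1021.

\bibitem{Mats} Y. Matsushima, Ann. Math. {\bf 75} (1962) 312; see also N. Mok, Y.-T. Siu and S.-K. Yeung, Invent. Math. {\bf 113} (1993) 57.

\bibitem{HS} B. Helffer and J. Sj\"ostrand, J. Stat. Phys. {\bf 74} (1994) 349.

\bibitem{CT} J.-M. Combes and L. Thomas, Commun. Math. Phys. {\bf 34} (1973) 251.

\bibitem{Seiler} E. Seiler, Phys. Rev. D {\bf 18} (1978) 482.

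\bibitem{claims} E. T. Tomboulis, arXiv:0707.2179; M. Faizal and A. Shabir, arXiv:2606.19362.

\bibitem{open} H. Shen, arXiv:2611.39042; B. Bringmann, S. Cao, M. Hairer and W. Zhao, arXiv:2611.03640.

\end{thebibliography}

\end{document}
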